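\documentclass{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}

\begin{document}

\title{A short proof of the degree asymptotics\\ of the numerical semigroup tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The numerical semigroups form a rooted tree whose nodes at depth $g$ are the semigroups of genus $g$. Zhai showed that the number of these nodes is asymptotic to $S\phi^g$, where $\phi$ is the golden ratio and $S$ is a constant. O'Dorney showed that about $S\phi^{g-h-2}$ of them have $h$ children, with a total error over all $h$ of $o(\phi^g)$. We give a short proof of O'Dorney's theorem. A direct count shows that strongly descended semigroups are negligible, and once they are ignored, the proportion of nodes with $h$ children obeys a contracting first-order recursion. The only result quoted is the asymptotic formula that defines $S$.
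\end{abstract}

\paragraph{Keywords} Numerical semigroup $\cdot$ Semigroup tree $\cdot$ Efficacy $\cdot$ Kunz coordinates

\section{Introduction} \label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $\Lambda$ of $\NN_0=\{0,1,2,\ldots\}$ with finite complement. The elements of the complement are the \emph{gaps}. Their number is the \emph{genus} $g(\Lambda)$, and the largest of them is the \emph{Frobenius number} $f(\Lambda)$; we set $f(\NN_0)=-1$. The least positive element of $\Lambda$ is its \emph{multiplicity} $m(\Lambda)$.

Let $N(g)$ count the numerical semigroups of genus $g$, and let $\phi=(1+\sqrt5)/2$. Bras-Amor\'os \cite{BAfib} conjectured that $N(g)$ grows like the Fibonacci numbers, and Zhai confirmed this. Other proofs were later found by Bacher \cite{Bacher} and Zhu \cite{Zhu}.

\begin{thm}[Zhai \cite{Zhai}] \label{thm:zhai}
The limit $S=\lim_{g\to\infty}N(g)/\phi^g$ exists and is finite and positive.
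\end{thm}

In the \emph{semigroup tree}, the root is $\NN_0$ and the parent of any other semigroup $\Lambda$ is $\Lambda\cup\{f(\Lambda)\}$, so that depth equals genus. The number of children of $\Lambda$ is its \emph{efficacy} $h(\Lambda)$. Write $t(g,h)$ for the number of semigroups with genus $g$ and efficacy $h$. Ye conjectured that $t(g,h)/N(g)\to\phi^{-h-2}$ for every $h\geq0$ (see the survey \cite{Kaplan}). O'Dorney proved the conjecture in the following uniform version.

\begin{thm}[O'Dorney {\cite[Theorem 2]{OD}}] \label{thm:main}
With $S$ as in Theorem \ref{thm:zhai},
\[
  \sum_{h\geq0}\Size{t(g,h)-S\phi^{g-h-2}}=o(\phi^g)\qquad(g\to\infty).
\]
\end{thm}

The only earlier proof that we know of is the one in \cite{OD}. It expresses $t(g,h)$ through binomial sums over the \emph{strongly descended} semigroups (defined in Sect.~\ref{sec:prelim}), sorted by genus and efficacy. It then splits the sums into two regions and estimates them using Theorem \ref{thm:zhai} and three further results from inside Zhai's proof. Two of these rest on Zhai's main technical estimate \cite[Lemma 3]{Zhai}, in which each strongly descended semigroup has weight $\phi^{h(\Lambda)-g(\Lambda)}$.

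Our purpose is to prove Theorem \ref{thm:main} without any of those three results. We compare only two consecutive levels of the tree, so the efficacy of a strongly descended semigroup never matters. It is enough to know that there are $o(\phi^g)$ such semigroups of genus $g$. This much weaker fact could be extracted from Zhai's estimate, but it has a short direct proof, which we give.

Several ingredients come from earlier work. Lemma \ref{lem:child} is due to Bras-Amor\'os \cite{BAbounds}, and the count of children in Lemma \ref{lem:rec} also opens the proof of \cite[Lemma 5]{OD}. Bras-Amor\'os and Bulygin \cite{BAB} conjectured that strong descents are rare and suggested neglecting them. The pairing of residue classes in Lemma \ref{lem:strong} is used by Zhai \cite[Sect.~4]{Zhai} and, in a form very close to ours, by Bacher \cite[Sect.~9]{Bacher} and Zhu \cite[Sect.~5.2]{Zhu}. What we add is that this pairing alone bounds the number of strongly descended semigroups, and that this bound already forces the limiting distribution.

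Section \ref{sec:prelim} describes the children of a node, and Sect.~\ref{sec:rec} turns the description into an approximate recursion for $t(g,h)$. We bound the error of the recursion in Sect.~\ref{sec:bound} and prove Theorem \ref{thm:main} in Sect.~\ref{sec:proof}.

\section{Preliminary facts} \label{sec:prelim}

A nonzero element of $\Lambda$ is a \emph{minimal generator} if it is not a sum of two nonzero elements of $\Lambda$. These are exactly the elements whose removal leaves a numerical semigroup. A minimal generator is \emph{effective} if it exceeds $f(\Lambda)$. Thus the children of $\Lambda$ are the sets $\Lambda\setminus\{x\}$ with $x$ an effective generator. We call $\Lambda\neq\NN_0$ \emph{strongly descended} if $f(\Lambda)+m(\Lambda)$ is a minimal generator of $\Lambda$.

\begin{lem} \label{lem:child}
Let $x_1<\cdots<x_k$ be the effective generators of $\Lambda$. If the child $\Lambda_i=\Lambda\setminus\{x_i\}$ is not strongly descended, then $h(\Lambda_i)=k-i$.
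\end{lem}

\begin{proof}
Put $f=f(\Lambda_i)=x_i$ and $m=m(\Lambda_i)$. Since $f+m$ is a sum of two nonzero elements of $\Lambda_i$, we have $f\geq m$. As $f$ is a gap of $\Lambda_i$, in fact $f>m$.

The numbers $x_{i+1},\ldots,x_k$ are effective generators of $\Lambda_i$. Suppose that $y$ is another one. Then $y$ is a sum of two nonzero elements of $\Lambda$ but not of $\Lambda_i$, so $y=f+b$ with $0\neq b\in\Lambda$. If $b>m$, then $y-m>f$, and $y=m+(y-m)$ is not a minimal generator of $\Lambda_i$. Hence $b\leq m<f$, so $b\in\Lambda_i$ and therefore $b=m$. But then $f+m$ is a minimal generator of $\Lambda_i$, contrary to hypothesis.
\end{proof}

\section{A recursion} \label{sec:rec}

For $g\geq1$, let $s(g)$ be the number of strongly descended semigroups of genus $g$.

\begin{lem} \label{lem:rec}
For all $g,h\geq0$,
\begin{equation} \label{eq:rec}
  \Bigl|\,t(g+1,h)+\sum_{k=0}^{h}t(g,k)-N(g)\Bigr|\leq s(g+1).
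\end{equation}
\end{lem}

\begin{proof}
In the notation of Lemma \ref{lem:child}, give the child $\Lambda_i$ the label $k-i$. A parent of efficacy $k$ has one child with label $h$ if $k>h$, and none otherwise. So the number of semigroups of genus $g+1$ with label $h$ is $N(g)-\sum_{k\leq h}t(g,k)$. By Lemma \ref{lem:child}, label and efficacy agree for all but at most $s(g+1)$ semigroups of genus $g+1$.
\end{proof}

\section{Bounding \texorpdfstring{$s(g)$}{s(g)}} \label{sec:bound}

Put $z=\phi^{-1}$, so that $z+z^2=1$ and $\sum_{u\geq1}z^u=\phi$. We need one numerical inequality.

\begin{lem} \label{lem:pair}
For every integer $n\geq0$,
\[
  W_n:=\sum_{\substack{1\leq u,v\leq n\\ u+v>n}}z^{u+v}<\frac45.
\]
\end{lem}

\begin{proof}
We have $W_0=0$ and $W_1=z^2$. For $n\geq2$, summing over $v$ first gives
\[
  W_n=\sum_{u=1}^n\frac{z^{n+1}-z^{n+1+u}}{1-z}
     =z^{n-1}\sum_{u=1}^n(1-z^u)
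     \leq z^{n-1}(n-z-z^2)=(n-1)z^{n-1}.
\]
Since $1/2<z<2/3$, the sequence $rz^r$ $(r=1,2,\ldots)$ is largest at $r=2$, and $2z^2=3-\sqrt5<4/5$.
\end{proof}

\begin{lem} \label{lem:strong}
The series $\sum_{g\geq1}s(g)z^g$ converges. In particular, $s(g)=o(\phi^g)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be strongly descended, with multiplicity $m\geq2$ and Frobenius number $f$. For $1\leq i<m$, let $k_i\geq1$ be the number of gaps congruent to $i$ modulo $m$. (These are the \emph{Kunz coordinates} of $\Lambda$.) The least element of $\Lambda$ in that class is $a_i=k_im+i$. Hence the $k_i$ determine $\Lambda$, and $g(\Lambda)=k_1+\cdots+k_{m-1}$. The largest of the $a_i$ is $f+m$; say $f+m=a_j$, and put $q=k_j$. By maximality, $k_i\leq q$ for $i<j$ and $k_i\leq q-1$ for $i>j$.

Define an involution on $\{1,\ldots,m-1\}\setminus\{j\}$ by
\[
  i'=\begin{cases} j-i & \text{if } i<j,\\ m+j-i & \text{if } i>j.\end{cases}
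\]
The indices $i$ and $i'$ lie on the same side of $j$, and there is at most one fixed point on each side. The sum $a_i+a_{i'}$ belongs to $\Lambda$ and is congruent to $j$, so it is at least $a_j$. It cannot equal $a_j$, because $a_j=f+m$ is a minimal generator. Thus
\[
  (k_i+k_{i'})m+i+i'>qm+j.
\]
Taking $n=q$ if $i<j$ and $n=q-1$ if $i>j$, we obtain in both cases
\begin{equation} \label{eq:pair}
  1\leq k_i,k_{i'}\leq n\qquad\text{and}\qquad k_i+k_{i'}>n.
\end{equation}

Now fix $m$, $j$ and $q$, and sum $z^{k_1+\cdots+k_{m-1}}$ over all tuples that have $k_j=q$ and satisfy \eqref{eq:pair} for every $i\neq j$. The sum factors over the index $j$ and the orbits of the involution. The index $j$ contributes $z^q$. There are at most two fixed points, and each contributes at most $\sum_{u\geq1}z^u=\phi$. There are at least $(m-4)/2$ orbits of size two, and each contributes $W_q$ or $W_{q-1}$, which is less than $4/5$ by Lemma \ref{lem:pair}. Therefore
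\[
  \sum_{g\geq1}s(g)z^g
  \leq\sum_{m\geq2}\sum_{j=1}^{m-1}\sum_{q\geq1}z^q\phi^2\Bigl(\frac45\Bigr)^{(m-4)/2}
  =\phi^3\sum_{m\geq2}(m-1)\Bigl(\frac45\Bigr)^{(m-4)/2}<\infty. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Put $p(g,h)=t(g,h)/(S\phi^g)$. Theorem \ref{thm:zhai} says that $\sum_{h\geq0}p(g,h)\to1$. We first treat one value of $h$ at a time.

\begin{lem} \label{lem:fixed}
For each $h\geq0$, we have $p(g,h)\to\phi^{-h-2}$ as $g\to\infty$.
\end{lem}

\begin{proof}
Assume the claim for all $k<h$, which is vacuous if $h=0$. Divide \eqref{eq:rec} by $S\phi^g$. Theorem \ref{thm:zhai} and Lemma \ref{lem:strong} give
\[
  \phi\,p(g+1,h)+p(g,h)=1-\sum_{k<h}\phi^{-k-2}+o(1)=\phi^{-h}+o(1).
\]
Since $\phi+1=\phi^2$, the errors $e_g=p(g,h)-\phi^{-h-2}$ satisfy
\[
  \phi\,e_{g+1}=-e_g+o(1).
\]
They are bounded by Theorem \ref{thm:zhai}, so $L=\limsup_{g\to\infty}\Size{e_g}$ is finite and satisfies $\phi L=L$. Hence $L=0$.
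\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the standard argument of Scheff\'e \cite{Scheffe}. From $\Size{x}=x+2\max(-x,0)$ and $\sum_{h\geq0}\phi^{-h-2}=1$ we get
\[
  \sum_{h\geq0}\Size{p(g,h)-\phi^{-h-2}}
  =\Bigl(\sum_{h\geq0}p(g,h)-1\Bigr)+2\sum_{h\geq0}\max\bigl(\phi^{-h-2}-p(g,h),\,0\bigr).
\]
The first term on the right tends to $0$ by Theorem \ref{thm:zhai}. In the last sum, the term indexed by $h$ lies between $0$ and $\phi^{-h-2}$, and it tends to $0$ by Lemma \ref{lem:fixed}. By dominated convergence, that sum tends to $0$ as well. Multiplying by $S\phi^g$ gives the theorem.
\end{proof}

\section{Conclusions} \label{sec:concl}

Everything that the proof needs to know about efficacy is contained in Lemmas \ref{lem:rec} and \ref{lem:strong}, which were proved from the definitions. Theorem \ref{thm:zhai} enters only in Sect.~\ref{sec:proof}, where it defines $S$ and supplies the total $N(g)$. That total does not by itself determine the degrees: the tree of Fibonacci's rabbits also has level sizes asymptotic to a constant times $\phi^g$, yet each of its nodes has one or two children.

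The count in Sect.~\ref{sec:bound} is short because the last inequality in \eqref{eq:pair} is strict. For an arbitrary semigroup one has only $k_i+k_{i'}\geq n$, and the weight of a pair at $n=3$ rises to $W_3+2z^3>1$. The proofs of Theorem \ref{thm:zhai} by Bacher and Zhu must therefore use further constraints when the largest coordinate is small. For strongly descended semigroups, Lemma \ref{lem:pair} covers every $n$ at once.

The longer argument of \cite{OD} also expresses $S$ as a series counting strongly descended semigroups. That formula is not part of Theorem \ref{thm:main}, and our method does not recover it.

\end{document}
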